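\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}

\title{Exact signal recovery from generative priors\\ with smooth hidden activations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exact and stable recovery in generative compressed sensing for feedforward networks with smooth activations in every layer, such as the sigmoid, tanh, softplus, SiLU and GELU. Let the network have depth $d$, latent dimension $k$ and widths at most $N$, and let its weights and latent entries be bounded by $e^t$, where $t\ge N$. For all weights outside a set of Lebesgue measure at most $e^{-t}$, we show that $m\gtrsim kd\log t$ Gaussian measurements preserve every distance in the range, however small, up to a constant factor. For $t$ polynomial in $N$ this is the rate $kd\log N$ of ReLU networks. Nothing is assumed about saturation, expansivity or injectivity. The rate is optimal for wide networks, and for the class of activations we treat, neither the exceptional set nor the dependence on $t$ can be removed.
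\end{abstract}

\section{Introduction}

In generative compressed sensing, a signal $x_0\in\R^n$ is known to lie in or near the range of a neural network $G\colon\R^k\to\R^n$, and is estimated from $m\ll n$ measurements $y=Ax_0+\xi$ by least squares over that range \cite{bora}. The error is proportional to the noise, and vanishes with it, when $A$ has the restricted isometry property (RIP) on the \emph{chords} $G(z)-G(z')$, that is, when it preserves all their lengths up to a constant factor. For a ReLU network of depth $d$ and width $N$, a Gaussian matrix does so once $m\ge Ckd\log N$, because the range consists of few flat pieces \cite{bora}.

Many generators use smooth activations instead, and for these the theory is weaker. For an $L$-Lipschitz generator on a ball of radius $r$, Bora et al.\ \cite{bora} reach an additive error $\delta$ with $Ck\log(Lr/\delta)$ measurements. This bound diverges as $\delta\to0$, and it cannot be improved using the Lipschitz constant alone \cite{kamath,liu}. Embedding theorems for manifolds \cite{baraniuk} have no additive error, but they need a lower bound on the reach, and the range of a network may fold or cross itself. Bounds from the theory of Pfaffian functions \cite{karpinski,lezeau} hold for all weights, but for deep networks their logarithm is quadratic in the number of neurons, and so exceeds $n$. The covering numbers of Zhang and Kileel \cite{zhang} have the right size, but apply to algebraic maps.

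Sharper results are known when only the last activation is smooth. Gajjar and Musco \cite{gajjar} embed the image of a subspace under one smooth nonlinearity, with an additive error on distances. Scott, Plan and Y{\i}lmaz \cite{scott} obtain exact recovery for a piecewise-linear network followed by a sigmoid, for signals that stay away from saturation, and they propose the extension to smooth hidden activations as a problem for future work.

We solve this problem for all but an exponentially small set of weights. In particular, an exponentially small perturbation of its weights makes a smooth network as good a prior as a ReLU network.

\begin{theorem}[Simplified version of Theorem~\ref{thm:main}]\label{thm:simple}
Take any feedforward network from $\R^k$ to $\R^n$ of depth $d$, with all widths at most $N$, where $N\ge2$, and with weights and biases in $[-e^N,e^N]$. Each neuron may use the sigmoid, tanh, arctan, softplus, ELU, SiLU, GELU, ReLU or the identity. Add to each weight and bias an independent uniform variable on $[-e^{-N},e^{-N}]$, call the resulting network $G$, and let $X:=G([-e^N,e^N]^k)$. Let $A\in\R^{m\times n}$ have independent $\mathcal N(0,1/m)$ entries. There are absolute constants $C,c>0$ such that if
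\[
m\ge C\,kd\log N,
\]
then the following holds with probability at least $1-e^{-N}-3e^{-cm}$. For all $x_0\in X$, $\xi\in\R^m$ and $\varepsilon\ge0$, with $y:=Ax_0+\xi$, each $\hat x\in X$ with $\|A\hat x-y\|_2^2\le\inf_{x\in X}\|Ax-y\|_2^2+\varepsilon$ obeys
\[
\|\hat x-x_0\|_2\le4\|\xi\|_2+2\sqrt\varepsilon .
\]
\end{theorem}

The appendix derives this from Theorem~\ref{thm:main}. The statement is in the spirit of smoothed analysis \cite{spielman}: the unperturbed weights are arbitrary, and may come from training. In Theorem~\ref{thm:main}, the size of the weights, the latent radius and the measure of the exceptional set all enter through a double logarithm. That theorem also treats \emph{every} choice of weights, including those of convolutional and residual networks. There the same number of measurements gives an exponentially small additive error, and no additive error if $G$ is a smooth embedding of at most exponential distortion. Section~\ref{sec:lower} shows that the rate $kd\log N$ is optimal when $N\ge(2kd)^2$, and that some analytic sigmoidal activations do have exceptional weights. The theorem of \cite{scott} needs no exceptional set and no bound on the latent vector, so it is not a special case of ours.

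Our method starts by approximating $G$, to exponential accuracy, by a rational map of degree $N^{Cd}$. This idea goes back to Newman \cite{newman} and, for networks, to Telgarsky \cite{telgarsky}. Counting sign patterns of polynomials then controls all chords that are not exponentially short (Section~\ref{sec:complexity}).

The short chords are the main difficulty (Section~\ref{sec:hidden}). As in \cite{scott}, they call for an approximation in relative error, which transfers the RIP. But in a hidden layer, relative error does not survive the next weight matrix, which may cancel the main term and leave only the error. Random weights do not simply rule this out. The slopes of saturated neurons can differ by doubly exponential factors, so that a few neurons dominate a layer, and by moving $(z,z')$ one can cancel exactly those few.

We therefore do not try to approximate the direction of a chord. We approximate a \emph{subspace} that contains it. In each layer, the coordinates of the neurons with the largest slopes are left free, and the other coordinates are expressed as linear functions of them. Only ratios of smaller slopes to larger ones appear in these functions, so an absolute approximation of the ratios suffices. This step needs the free rows of the weight matrix to be well conditioned on the previous subspace. As the subspaces depend on only $2k$ parameters, $3k$ spare rows ensure this for all $(z,z')$ at once, by a quantitative dimension count of the kind used in \cite{sauer}. The dimension thus grows by $O(k)$ per layer, and ends at $O(kd)$.

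\section{Complexity of smooth feedforward neural networks}\label{sec:complexity}

We first describe the activations. Fix $a\ge2$, and let $Z\subseteq[-a,a]$ be a nonempty set of at most $a$ points, which will contain the kinks and critical points. The components of $\R\setminus Z$ are called \emph{branches}. Put
\[
\rho(u):=\dist(u,Z),\qquad \omega(u):=2+|u|+1/\rho(u).
\]
A function $f\colon\R\setminus Z\to\R$ is \emph{regular} if, for each $u\notin Z$, it extends holomorphically to the open disc of center $u$ and radius $\rho(u)/a$, with modulus at most $\omega(u)^a$ there. From now on, $C,c>0$ are constants that depend only on $a$ and may change from line to line, and $\|\cdot\|$ is the Euclidean norm. By Cauchy's estimates, a regular $f$ has $|f'|,|f''|\le\omega^C$.

\begin{definition}\label{def:tame}
An activation $\phi\colon\R\to\R$ is \emph{tame}, with constant $a$, if the following hold for some $Z$ as above.
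\begin{itemize}
\item[(T1)] $\phi$ is regular and $a$-Lipschitz, and $|\phi(0)|\le a$.
\item[(T2)] There is a regular $F$ such that on each branch, either $\phi$ is constant, or $\phi=\kappa\pm e^{F}$ and $|F'|\ge\omega^{-a}$. The constant $\kappa$ and the sign depend on the branch.
\item[(T3)] If $u,v$ lie in different branches, then $|\phi(u)-\phi(v)|+|\phi'(u)-\phi'(v)|\ge(\omega(u)\omega(v))^{-a}$.
\end{itemize}
\end{definition}

\begin{remark}
Condition (T2) allows exponential and Gaussian tails, and (T3) allows activations that are not monotone. All the activations of Theorem~\ref{thm:simple} are tame; see Lemma~\ref{lem:examples}.
\end{remark}

\begin{definition}\label{def:net}
A \emph{tame network} of depth $d$ and widths $k=k_0,k_1,\dots,k_d=n$ is a map $G=x_d$ given by
\[
x_0(z):=z,\qquad u_j(z):=W^{(j)}x_{j-1}(z)+\beta^{(j)},\qquad x_j(z):=\phi_j(u_j(z)),
\]
where $\phi_j$ applies to each coordinate some tame activation with constant $a$. The widths and activations form the \emph{architecture}, and the $P$ entries of all $W^{(j)}$ and $\beta^{(j)}$ form the \emph{weights} $\theta$. Let $N:=\max\{2,k_0,\dots,k_d\}$. For $t\ge N$, put
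\[
\Theta_t:=[-e^t,e^t]^P,\qquad \cZ_t:=[-e^t,e^t]^k .
\]
The \emph{chords} of $G$ are the vectors $G(z)-G(z')$ with $z,z'\in\cZ_t$.
\end{definition}

The following notion takes the place of a count of linear pieces.

\begin{definition}
An \emph{$\alpha$-cover} of a set $S\subseteq\R^n$ is a finite family of linear subspaces such that each $h\in S$ has $\dist(h,E)\le\alpha\|h\|$ for some $E$ in the family.
\end{definition}

A vector- or matrix-valued map is \emph{rational of degree at most $\Delta$ on $\Omega\subseteq\R^q$} if its entries are quotients of polynomials of degree at most $\Delta$, with a common denominator that has no zero in $\Omega$. We always take $\Delta\ge1$. We use the following bound \cite{warren,pollack}:
\begin{equation}\label{eq:warren}
\text{$M$ polynomials of degree at most $\Delta$ on $\R^q$ have at most $(CM\Delta)^q$ sign patterns in $\{-,0,+\}^M$.}
\end{equation}
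It gives covering numbers of the type found in \cite{zhang}. A $\delta$-net of a set is a subset that comes within $\delta$ of each of its points. The distance between two subspaces is the operator norm of the difference of their orthogonal projections.

\begin{lemma}\label{lem:net}
Let $\Omega\subseteq\R^q$ and $0<\delta\le1\le H$.
\begin{itemize}
\item[(i)] If $f\colon\Omega\to[-H,H]^M$ is rational of degree at most $\Delta$, then $f(\Omega)$ has a $\delta$-net of size at most $(CM^2\Delta H/\delta)^q$.
\item[(ii)] Let $B(p)$ be a matrix with at most $N$ rows and full column rank, rational of degree at most $\Delta$ on $\Omega$. The column spaces of $B(p)$, $p\in\Omega$, have a $\delta$-net of size at most $(CN^5\Delta/\delta)^q$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $f=U/Q$. The signs of $Q$ and of $U_i-l\delta Q/M$, for $i\le M$ and integers $|l|\le HM/\delta+1$, determine each coordinate of $f$ up to $\delta/M$. Pick one point of $\Omega$ for each pattern that occurs, and use \eqref{eq:warren}. For (ii), write $B=U/Q$. The projection $U(U^\top U)^{-1}U^\top$ has entries in $[-1,1]$ and, by Cramer's rule, degree at most $2N\Delta$. Apply (i) to it.
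\end{proof}

\begin{lemma}\label{lem:rational}
Let $f$ be regular and $L\ge a$. There is a rational function $\bar f$ on $\R$, of degree at most $CL^2$, such that $|f-\bar f|\le e^{-L}$ on $\Omega_L:=\{u:|u|\le e^L,\ \rho(u)\ge e^{-L}\}$. If $f$ is also $a$-Lipschitz on $\R$, this can be achieved on all of $[-e^L,e^L]$.
\end{lemma}

\begin{proof}
Moving away from the points of $Z$ in geometric steps, cover $\Omega_{4L}$ by $J\le CL$ intervals $|u-c_i|\le r_i$, with $c_i\in\Omega_{4L}$ and $r_i:=\rho(c_i)/(4a)$. Let $H=e^{CL}$ bound $|f|$ on the discs of center $c_i$ and radius $4r_i$, and on the set where $f$ is to be approximated. Let $f_i$ be the Taylor polynomial of degree $M$ at $c_i$, and put
\[
y_i:=\frac{|u-c_i|}{r_i},\qquad \psi_i:=\frac1{1+y_i^{2M}},\qquad \bar f:=\frac{\sum_i\psi_if_i}{\sum_i\psi_i}.
\]
The Taylor coefficient of order $l$ is at most $H(4r_i)^{-l}$ in modulus. Hence $|f_i-f|\le H2^{-M}$ if $y_i\le2$, and $|f_i-f|\le3Hy_i^M$ if $y_i>2$. In both cases $\psi_i|f_i-f|\le3H2^{-M}$. On $\Omega_L$ we have $\sum_i\psi_i\ge\frac12$, so $|\bar f-f|\le6JH2^{-M}\le e^{-L}/2$ for some $M\le CL$. The degree is at most $2MJ$.

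In the Lipschitz case, add one term for each $\zeta\in Z$, with center $\zeta$, radius $e^{-4L}$ and the constant polynomial $f(\zeta)$. The intervals now cover $[-e^L,e^L]$. Each new term has $\psi_i|f_i-f|\le ae^{-4L}$, so the error bound grows by at most $2a^2e^{-4L}\le e^{-L}/2$.
\end{proof}

Both covers that we construct, in Propositions~\ref{prop:long} and~\ref{prop:cover}, are trivial when $d\ge N$: the single subspace $\R^n$ has dimension at most $kd$. Moreover, increasing $t$ to a constant only changes $C$ in these two statements. In their proofs, and in the lemmas leading to them, \emph{we therefore assume that $d\le N\le t$ and that $t$ exceeds a large constant depending on $a$}. We fix the scales
\[
R:=e^{t^3},\qquad \gamma:=e^{-t^5},\qquad \eta:=e^{-t^7},\qquad \nu:=e^{-t^8}.
\]
For any fixed $C$ and large $t$, they satisfy $R^C\le1/\gamma$, $\eta\le\gamma^C$ and $\nu\le\eta^C$. Also $\|W^{(j)}\|_{\op}\le e^{2t}$ on $\Theta_t$. A bar over a scalar function denotes its approximation from Lemma~\ref{lem:rational} with $L=t^9$. Replacing every activation $\phi$ by $\bar\phi$ in Definition~\ref{def:net} defines $\bar u_j$, $\bar x_j$ and $\bar G$.

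\begin{lemma}\label{lem:model}
Let $\theta\in\Theta_t$. The maps $\bar u_j,\bar x_j$ are rational on $\R^k$ of degree at most $t^{Cd}$. On $2\cZ_t$, the entries of $u_j,x_j,\bar u_j,\bar x_j$ are at most $R/2$ in modulus, and those of $u_j-\bar u_j$ and $x_j-\bar x_j$ are at most $\nu$.
\end{lemma}

\begin{proof}
An affine map does not raise the degree. Applying the functions $\bar\phi$ and passing to a common denominator multiplies it by at most $CNt^{18}$. By (T1), each layer multiplies $1+\|x_j\|_\infty$ by at most $e^{2t}$, so the exact entries are at most $e^{2t(d+1)}\le R/4$. Each layer multiplies the entrywise error by at most $e^{2t}$ and adds at most $e^{-t^9}$ to it. By induction the error stays below $\nu$.
\end{proof}

This is enough to cover the chords that are not too short. Call a chord $h=G(z)-G(z')$ \emph{long} if $\|h\|\ge e^{-t}$. If all activations have $a$-Lipschitz derivatives, we also call it long when $\|h\|\ge e^{-t}\|z-z'\|$.

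\begin{proposition}\label{prop:long}
Let $G$ be a tame network, $t\ge N$, $\theta\in\Theta_t$ and $\alpha\in[e^{-t},1]$. The long chords of $G$ have an $\alpha$-cover by at most $(t^{Cd}/\alpha)^{2k}$ subspaces of dimension at most $kd$.
\end{proposition}

\begin{proof}
Consider the lines spanned by the nonzero vectors $\bar G(z)-\bar G(z')$, with $z,z'\in2\cZ_t$. By Lemmas~\ref{lem:net} and~\ref{lem:model}, they have an $\alpha/2$-net of the stated size. It suffices to show that each nonzero long chord $h$ is within $\alpha\|h\|/2$ of one of these lines. If $\|h\|\ge\sqrt\nu$, Lemma~\ref{lem:model} puts it within $2\sqrt{N\nu}\,\|h\|$ of one.

Otherwise $h$ is long in the second sense, and $\|z-z'\|<\delta:=e^{-t^3}$. Extend the segment to $z'':=z'+\delta(z-z')/\|z-z'\|$, and let $h'':=G(z'')-G(z')$. By the chain rule, the Jacobian of $G$ is $e^{Ct^2}$-Lipschitz, so
\[
\Big\|\frac{h''}{\delta}-\frac{h}{\|z-z'\|}\Big\|\le e^{Ct^2}\delta\le e^{-3t}\frac{\|h\|}{\|z-z'\|}.
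\]
Thus $\|h''\|\ge\sqrt\nu$, and the line that approximates $h''$ also serves for $h$.
\end{proof}

\section{Smooth hidden activations}\label{sec:hidden}

We now treat chords of every length. The \emph{slope} of $\phi$ between $u$ and $v$ is
\[
\phi[u,v]:=\frac{\phi(u)-\phi(v)}{u-v},
\]
with $\phi[u,u]:=\phi'(u)$ for $u\notin Z$, and $\phi[u,u]:=0$ for $u\in Z$. For a pair $p=(z,z')$, let $h_j:=x_j(z)-x_j(z')$. Then
\begin{equation}\label{eq:chord}
h_j=D^{(j)}W^{(j)}h_{j-1},
\end{equation}
where the diagonal matrix $D^{(j)}$ holds the slopes between the entries of $u_j(z)$ and $u_j(z')$.

\subsection{Approximating the slopes}

A slope may be far smaller than all our scales, so we approximate its logarithm. This fails near a point of $Z$, and where values from two branches cancel. Given an integer $b\ge1$ and $\lambda>0$, let $K(\lambda)$ be the set of $(u,v)\in[-R,R]^2$ such that
\[
\min\{\rho(u),\rho(v)\}\le\lambda,\quad\text{or}\quad u,v\text{ lie in different branches and }|\phi(u)-\phi(v)|\le\lambda^b.
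\]
A change of bias moves $(u,v)$ parallel to the diagonal. The next lemma, which fixes $b$, says that it rarely lands in this set.

\begin{lemma}\label{lem:thin}
There is $b$, depending only on $a$, such that for each $s\in\R$ the set $\{u:(u,u+s)\in K(4\gamma)\}$ has measure at most $C\gamma$.
\end{lemma}

\begin{proof}
The points with $\rho(u)\le4\gamma$ or $\rho(u+s)\le4\gamma$ have measure at most $16a\gamma$. The other points with $u,u+s\in[-R,R]$ form at most $2a+1$ intervals. On each of them, $u$ and $u+s$ stay in fixed branches, and $\omega\le\gamma^{-2}$ at both.

Consider the intervals on which the two branches differ, and let $f(u):=\phi(u+s)-\phi(u)$. There $|f|+|f'|\ge\mu:=\gamma^{4a}$ by (T3), and $|f''|\le\gamma^{-C}$ by (T1). Cut these intervals into at most $\gamma^{-C}$ pieces, on each of which $f'$ varies by at most $\mu/4$. Take $b$ so large that $(4\gamma)^b\le\mu/2$. If $|f|\le(4\gamma)^b$ somewhere on a piece, then $|f'|\ge\mu/4$ on the whole piece. The set where $|f|\le(4\gamma)^b$ therefore has measure at most $8\gamma^{-C}(4\gamma)^b/\mu$. As $C$ does not depend on $b$, this is at most $\gamma$ for large $b$.
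\end{proof}

\begin{lemma}\label{lem:slope}
For each tame $\phi$ there is a list of at most $C$ rational functions on $\R^2$, of degree at most $t^C$, whose signs at $(\bar u,\bar v)$ determine a type: \emph{critical}, \emph{dead} or \emph{live}. For the live type, they also determine a sign $s$ and a function $\ell$ of the list. Whenever $u,v,\bar u,\bar v\in[-R/2,R/2]$ and $|u-\bar u|,|v-\bar v|\le\nu$, the following hold.
\begin{itemize}
\item If the type is critical, then $(u,v)\in K(3\gamma)$.
\item If it is dead, then $\phi[u,v]=0$.
\item If it is live, then $s\,\phi[u,v]>0$, $|\ell(\bar u,\bar v)|\le\gamma^{-C}$, and $\big|\log|\phi[u,v]|-\ell(\bar u,\bar v)\big|\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The list consists of the functions needed to decide the cases below, and of the functions $\ell$. Declare the type critical if $\min\{\rho(\bar u),\rho(\bar v)\}\le2\gamma$, or if $\bar u,\bar v$ lie in different branches and $|\bar\phi(\bar u)-\bar\phi(\bar v)|\le(2\gamma)^b$. Since $|\bar\phi(\bar u)-\phi(u)|\le(a+1)\nu$, and likewise for $v$, this implies $(u,v)\in K(3\gamma)$. If the type is not critical, then for the same reason $(u,v)\notin K(\gamma)$, and $u,v$ lie in the branches of $\bar u,\bar v$, respectively. Declare the type dead if they share a branch on which $\phi$ is constant, and live otherwise.

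For the live type, let $\Lambda(x):=\log(1-e^{-|x|})$. Both $\Lambda$ and $\log|x|$ are regular with $Z=\{0\}$, and their derivatives are at most $1/|x|$ in modulus. There are three cases.

\emph{Different branches.} Here
\begin{equation}\label{eq:slope1}
\log|\phi[u,v]|=\log|\phi(u)-\phi(v)|-\log|u-v|.
\end{equation}
Both differences exceed $\gamma^b$ in modulus, so their signs, and hence $s$, can be read from the barred quantities.

\emph{One branch, and $|\bar u-\bar v|\ge\eta^2$.} Here $s$ is the sign of $\phi'$ on the branch, and by (T2),
\begin{equation}\label{eq:slope2}
\log|\phi[u,v]|=\max\{F(u),F(v)\}+\Lambda(F(u)-F(v))-\log|u-v|.
\end{equation}
As $F$ is monotone on the branch, the sign of $\bar u-\bar v$ selects the maximum. Between $u$ and $v$ we have $\omega\le\gamma^{-2}$, so $|F|\le\gamma^{-2a}$ there, and $|F(u)-F(v)|\ge\gamma^{2a}\eta^2/2$.

In these two cases, define $\ell$ by replacing every function and variable on the right of \eqref{eq:slope1} or \eqref{eq:slope2} by its barred version. The values of $u,v,\phi,F$ change by at most $\gamma^{-C}\nu\le\eta^5$. The arguments of $\log|\cdot|$ and $\Lambda$ have modulus in $[\eta^3,1/\eta]$. So the total error is at most $C\eta^2$, and $|\ell|\le\gamma^{-C}$.

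\emph{One branch, and $|\bar u-\bar v|<\eta^2$.} Use the previous case for the pair $(u,u+\eta^2)$, approximated by $(\bar u,\bar u+\eta^2)$. Both $\phi[u,v]$ and $\phi[u,u+\eta^2]$ are values of $\phi'$ on $[u-2\eta^2,u+2\eta^2]$. On this interval, $\log|\phi'|=F+\log|F'|$ is $\gamma^{-C}$-Lipschitz. The additional error is at most $4\gamma^{-C}\eta^2\le\eta/2$.
\end{proof}

\subsection{Covering all chords}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:cover}
Fix a tame architecture and $t\ge N$. There is a set $\cE_t\subseteq\Theta_t$ of Lebesgue measure at most $e^{-t}$, empty if $d\ge N$, with the following property. For all $\theta\in\Theta_t\setminus\cE_t$ and $\alpha\in[e^{-t},1]$, the chords of $G$ have an $\alpha$-cover by at most $(t^{Cd}/\alpha)^{2k}$ subspaces of dimension at most $Ckd$.
\end{proposition}

\begin{proof}
For each $p=(z,z')\in\cZ_t^2$ we construct subspaces $E_j(p)\subseteq\R^{k_j}$, of dimension at most
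\[
r_j:=k+(2b+6)kj,
\]
under two conditions on the weights of each layer. We show that $E_j(p)$ nearly contains $h_j$, that these subspaces have small nets, and finally that the conditions rarely fail.

\emph{Step 1: cells.} Apply Lemma~\ref{lem:slope} to each neuron $i$ of each layer $j$, with $\bar u,\bar v$ the $i$th entries of $\bar u_j(z),\bar u_j(z')$. Its hypotheses hold by Lemma~\ref{lem:model}. This gives the neuron a type and, if it is live, a sign $s_i$ and a number $\ell_i$. The listed functions of all neurons, together with their pairwise differences, are at most $t^C$ rational functions of $p$ on $\R^{2k}$, of degree at most $t^{Cd}$. By \eqref{eq:warren}, their signs split $\cZ_t^2$ into at most $t^{Ckd}$ \emph{cells}. On a cell, the types, the signs $s_i$ and the order of the $\ell_i$ are constant, and each $\ell_i$ is rational.

Let $g(x):=e^{-|x|}$, which is regular and Lipschitz. For live neurons $i,l$ of one layer with $\ell_i\le\ell_l$, put $q_{il}:=s_is_l\,\bar g(\ell_i-\ell_l)$. By Lemma~\ref{lem:slope}, their slopes $D_i,D_l$ satisfy
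\begin{equation}\label{eq:ratio}
|D_i/D_l|\le2,\qquad |D_i/D_l-q_{il}|\le4\eta .
\end{equation}
On a cell, the $q_{il}$ of a layer form a rational map of degree at most $\Delta_*:=t^{Cd}$.

\emph{Step 2: the subspaces.} Each $E_j(p)$ will be the column space of a matrix $B_j(p)$ of full column rank, which depends only on $p$ and on the weights of the first $j$ layers. Let $B_0$ be the identity of $\R^k$. Suppose that $B:=B_{j-1}(p)$ is defined for all $p$. Write $W:=W^{(j)}$, with rows $W_i$, and let $W_I$ consist of the rows in a set $I$. We require:
\begin{itemize}
\item[(A$_j$)] For every $p$, at most $(2b+3)k$ neurons of layer $j$ are critical.
\item[(B$_j$)] For every $p$ and every set $I$ of $r_{j-1}+3k$ rows, $\|W_Ix\|\ge\gamma\|x\|$ for all $x\in E_{j-1}(p)$.
\end{itemize}
The second condition is vacuous if $k_j<r_{j-1}+3k$.

Let $S$ be the set of critical neurons of the layer. If at most $r_{j-1}+3k$ neurons are live, let $I$ be the set of all of them, and let the columns of $B_j$ be the coordinate vectors of $S\cup I$. Otherwise, let $I$ consist of the $r_{j-1}+3k$ live neurons with the largest $\ell_i$, with ties broken by index, and set
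\[
T:=B\,(B^\top W_I^\top W_IB)^{-1}B^\top W_I^\top ,
\]
or $T:=0$ if $B$ has no columns. The inverse exists by (B$_j$). The map $T$ takes values in $E_{j-1}(p)$, and $W_IT$ is an orthogonal projection. So
\begin{equation}\label{eq:T}
\|T\|_{\op}\le1/\gamma,\qquad TW_Ix=x\quad\text{for }x\in E_{j-1}(p).
\end{equation}
Index the columns of $B_j$ by $S\cup I$. Let its rows in $S\cup I$ form the identity matrix, let
\[
(B_j)_{il}:=q_{il}\,(WT)_{il}\qquad\text{for live }i\notin I\text{ and }l\in I,
\]
and let all other entries be zero. In both cases, $B_j$ has full column rank and $|S|+|I|\le r_j$ columns.

\emph{Step 3: accuracy.} Assume the conditions up to layer $j$. We prove by induction that
\begin{equation}\label{eq:accuracy}
\dist(h_j,E_j(p))\le\eta_j\|h_j\|,\qquad \eta_j:=\eta\,\gamma^{-3j}\le e^{-t^7+3t^6}.
\end{equation}
This is clear for $j=0$. By \eqref{eq:chord}, $h_j$ vanishes on the dead neurons, so $h_j\in E_j(p)$ if $I$ contains all the live ones. In the other case, write $h:=h_{j-1}$ and $f:=h-TW_Ih$. The map $x\mapsto x-TW_Ix$ vanishes on $E_{j-1}(p)$, so \eqref{eq:T} and the induction hypothesis give
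\[
\|f\|\le2e^{2t}\gamma^{-1}\eta_{j-1}\|h\|\le\tfrac12\|h\|,\qquad\text{and hence}\qquad \|h\|\le2\gamma^{-1}\|W_Ih\|.
\]
Let $i\notin I$ be live. For $l\in I$ we have $W_lh=(h_j)_l/D_l$. By \eqref{eq:ratio}, this gives $|D_i|\,\|W_Ih\|\le2\|h_j\|$, and so
\begin{equation}\label{eq:key}
|D_i|\,\|h\|\le4\gamma^{-1}\|h_j\|.
\end{equation}
Now insert $h=TW_Ih+f$ in $(h_j)_i=D_iW_ih$:
\[
(h_j)_i=\sum_{l\in I}\frac{D_i}{D_l}(WT)_{il}\,(h_j)_l+D_iW_if .
\]
By \eqref{eq:key}, the last term is at most $8e^{4t}\gamma^{-2}\eta_{j-1}\|h_j\|$ in modulus. By \eqref{eq:ratio} and the Cauchy--Schwarz inequality, replacing $D_i/D_l$ by $q_{il}$ changes the sum by at most $4\eta e^{2t}\gamma^{-1}\|h_j\|$. After this replacement, the sum is the $i$th entry of $B_j(h_j)_{S\cup I}$. That vector agrees with $h_j$ on $S\cup I$ and on the dead neurons. Therefore
\[
\|h_j-B_j(h_j)_{S\cup I}\|\le12\sqrt N\,e^{4t}\gamma^{-2}\eta_{j-1}\|h_j\|\le\eta_j\|h_j\|,
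\]
which proves \eqref{eq:accuracy}.

\emph{Step 4: nets.} Assume again the conditions up to layer $j$. On a cell, the sets $S$ and $I$ of each layer are constant. If $B_{j-1}$ has degree at most $\Delta_{j-1}$ there, then $T$ has degree at most $2N\Delta_{j-1}$ by Cramer's rule, as the denominator of $B_{j-1}$ cancels. So we may take $\Delta_j=2N\Delta_{j-1}+\Delta_*$, which gives $\Delta_j\le(2N+1)^j\Delta_*\le t^{Cd}$. Apply Lemma~\ref{lem:net}(ii) on each cell. For $0<\delta\le1$, we find that
\begin{equation}\label{eq:nets}
\{E_j(p):p\in\cZ_t^2\}\ \text{ has a $\delta$-net of size at most }\ (t^{Cd}/\delta)^{2k}.
\end{equation}
If the conditions hold in all layers, an $\alpha/2$-net for $j=d$ is the required cover, by \eqref{eq:accuracy} and $\eta_d\le\alpha/2$.

\emph{Step 5: the exceptional set.} Let $\cE_t$ be the set of weights for which some condition fails. The construction is Borel in $(\theta,p)$, so each failure event is obtained from projections of Borel sets, and is Lebesgue measurable. Draw $\theta$ uniformly from $\Theta_t$. Condition on the layers before $j$, and suppose that they satisfy their conditions.

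For (A$_j$), condition also on $W$. Let $\delta:=e^{-3t}\gamma^{b+1}$. By Lemmas~\ref{lem:net}(i) and~\ref{lem:model}, $\bar x_{j-1}(\cZ_t)$ has a $\delta$-net of size at most $(e^{2t^3}\gamma^{-b-1})^k$. For each $p$, there are net points $x,x'$ within $2\delta$ of $x_{j-1}(z),x_{j-1}(z')$. Passing to them moves each pre-activation of layer $j$ by at most $\gamma^{b+1}$. As $\phi$ is $a$-Lipschitz, such a move takes a pair in $K(3\gamma)$ to a pair in $K(4\gamma)$. So each neuron $i$ that is critical at $p$ has
\[
\big(W_ix+\beta^{(j)}_i,\ W_ix'+\beta^{(j)}_i\big)\in K(4\gamma),
\]
where $K$ refers to the activation of that neuron. For fixed $x,x'$, these events are independent over $i$, and each has probability at most $C\gamma e^{-t}\le\gamma$ by Lemma~\ref{lem:thin}. By a union bound over pairs of net points and sets of $(2b+3)k$ neurons, (A$_j$) fails with probability at most
\[
(e^{2t^3}\gamma^{-b-1})^{2k}\,(N\gamma)^{(2b+3)k}\le(e^{5t^3}\gamma)^k\le\sqrt\gamma .
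\]

For (B$_j$), the subspaces $E_{j-1}(p)$ are fixed and $W$ is random. Let $r:=r_{j-1}\le Ckt$ and $\delta:=e^{-3t}\gamma$. Take a $\delta$-net of the unit sphere of each subspace in the net \eqref{eq:nets} for layer $j-1$. This gives at most $(t^{Cd}/\delta)^{2k}(3/\delta)^r$ unit vectors, which come within $3\delta$ of every unit vector of every $E_{j-1}(p)$. If (B$_j$) fails, one of them, say $x$, has $|W_ix|\le2\gamma$ for $r+3k$ rows $i$. Some entry of $x$ has modulus at least $N^{-1/2}$, so each row does this with probability at most $2\gamma\sqrt Ne^{-t}\le\gamma$, independently of the others. Thus (B$_j$) fails with probability at most
\[
(t^{Cd}/\delta)^{2k}\,(3/\delta)^r\,(N\gamma)^{r+3k}\le(e^{Ct^2}\gamma)^k\le\sqrt\gamma .
\]

Summing over the first layer at which a condition fails, $\cE_t$ has probability at most $2d\sqrt\gamma$. Since $P\le dN(N+1)\le2t^3$, the cube $\Theta_t$ has volume at most $e^{4t^4}$. So the measure of $\cE_t$ is at most $2t\,e^{4t^4-t^5/2}\le e^{-t}$.
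\end{proof}

\subsection{Recovery with Gaussian measurements}

For $0<\lambda<1$, a matrix $A$ has the \emph{$\lambda$-RIP} on a set if $\big|\|Ah\|-\|h\|\big|\le\lambda\|h\|$ for each $h$ in the set.

\begin{theorem}\label{thm:main}
Fix a tame architecture and $t\ge\max\{N,5\}$, and let $\cE_t$ be the set of Proposition~\ref{prop:cover}, of Lebesgue measure at most $e^{-t}$. Let $G$ have weights $\theta\in\Theta_t$, and let $X:=G(\cZ_t)$. Let $A\in\R^{m\times n}$ have independent $\mathcal N(0,1/m)$ entries. There are $C,c>0$, depending only on $a$, such that if
\[
m\ge C\,kd\log t,
\]
then the following hold with probability at least $1-3e^{-cm}$.
\begin{itemize}
\item[(i)] If $\theta\notin\cE_t$, then $A$ has the $\frac12$-RIP on $X-X$. Moreover, for all $x_0\in\R^n$, $x_*\in X$, $\xi\in\R^m$ and $\varepsilon\ge0$, with $y:=Ax_0+\xi$, each $\hat x\in X$ with $\|A\hat x-y\|^2\le\inf_{x\in X}\|Ax-y\|^2+\varepsilon$ obeys
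\begin{equation}\label{eq:recovery}
\|\hat x-x_0\|\le\|x_0-x_*\|+4\|A(x_0-x_*)\|+4\|\xi\|+2\sqrt\varepsilon .
\end{equation}
\item[(ii)] For every $\theta\in\Theta_t$, the bound \eqref{eq:recovery} holds with $e^{-t}$ added on the right.
\item[(iii)] For every $\theta\in\Theta_t$, the conclusions of (i) hold if the activations have $a$-Lipschitz derivatives and $\|G(z)-G(z')\|\ge e^{-t}\|z-z'\|$ on $\cZ_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\alpha:=1/(26\sqrt n)\ge e^{-t}$. Take the $\alpha$-cover of Proposition~\ref{prop:cover} if $\theta\notin\cE_t$, and that of Proposition~\ref{prop:long} otherwise. It has at most $t^{Ckd}$ subspaces, of dimension at most $Ckd$. On one subspace of dimension $r$, the $\frac13$-RIP fails with probability at most $2e^{-cm}$ when $m\ge Cr$ \cite[Theorem 4.6.1]{vershynin}. By a union bound, it holds on the whole cover with probability at least $1-2e^{-cm}$, for a smaller $c$. Also $\|A\|_{\op}\le2+\sqrt{n/m}\le3\sqrt n$ with probability at least $1-e^{-m/2}$, by \cite[Theorem 7.3.1]{vershynin} and Gaussian concentration.

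We transfer the RIP as in \cite{scott}. Let $h$ be a covered chord, and $\bar h$ its projection onto a subspace of the cover with $\|h-\bar h\|\le\alpha\|h\|$. Then
\[
\big|\|Ah\|-\|h\|\big|\le\tfrac13\|\bar h\|+\alpha(1+\|A\|_{\op})\|h\|\le\big(\tfrac13+\tfrac4{26}\big)\|h\|\le\tfrac12\|h\|.
\]
In cases (i) and (iii), all chords are covered. In case (ii), all chords of length at least $e^{-t}$ are.

Now let $h:=\hat x-x_*$. We have $\|A\hat x-y\|\le\|Ax_*-y\|+\sqrt\varepsilon$. So if $h$ is covered,
\[
\|h\|\le2\|Ah\|\le4\|Ax_*-y\|+2\sqrt\varepsilon\le4\|A(x_0-x_*)\|+4\|\xi\|+2\sqrt\varepsilon .
\]
If it is not, then $\|h\|<e^{-t}$. The triangle inequality completes the proof.
\end{proof}

In cases (i) and (iii), taking $x_*=x_0$, $\xi=0$ and $\varepsilon=0$ shows that every signal in $X$ is recovered exactly.

\begin{remark}
Since $\cE_t$ is small in Lebesgue measure, the weights need not be independent. Any distribution on $\Theta_t$ with density at most $e^{t/2}$ avoids $\cE_t$ with probability at least $1-e^{-t/2}$. Parts (ii) and (iii) apply to tied or sparse weights, such as convolutions, and to skip connections, which identity neurons can carry.
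\end{remark}

\section{Lower bounds}\label{sec:lower}

We show that the rate, the exceptional set and the dependence on $t$ in Theorem~\ref{thm:main}(i) are all needed. The first construction extracts digits, as in \cite{bartlett}, to generate the block-sparse vectors that Liu and Scarlett \cite{liu} use for ReLU networks. The second hides an oscillation in a sigmoidal activation, following Sontag \cite{sontag}. Say that a network \emph{needs} $m_0$ measurements if every matrix with the $\frac12$-RIP on its chords has at least $m_0$ rows.

\begin{proposition}\label{prop:lower}
The following hold with absolute constants $C,c>0$.
\begin{itemize}
\item[(i)] Let $d\ge2$, $N\ge4kd$ and $t\ge N^C$. There is an all-sigmoid architecture with latent dimension $k$, depth $d$ and widths at most $N$ that needs $c\,kd\log\frac N{kd}$ measurements on a subset of $\Theta_t$ of measure greater than $e^{-t}$.
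\item[(ii)] There is an increasing, bounded, analytic, tame activation $\phi_*$ with the following property. For large $n$, consider the widths $1,2n,n$, with $\phi_*$ in the hidden layer. With identity output and $t=3n$, some $\theta\in\Theta_t$ needs $cn$ measurements. With sigmoid output and $t=5^n$, a subset of $\Theta_t$ of measure greater than $e^{-t}$ needs $c\log t$ measurements.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y$ be the set of concatenations of $q$ coordinate vectors of $\R^M$, where $M\ge2$, or let $Y=\{0,1\}^q$ and $M=2$. By the Gilbert--Varshamov bound, $Y$ has $M^{cq}$ points with mutual distances between $\sqrt q/2$ and $\sqrt{2q}$. Move each by at most $\frac1{10}$, and suppose that $A$ has the $\frac12$-RIP on the differences of the moved points. Their images in $\R^m$ have mutual distances that agree up to a constant factor. Comparing volumes gives $M^{cq}\le C^m$, that is,
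\begin{equation}\label{eq:packing}
m\ge c\,q\log M .
\end{equation}

(i) Let $M:=\lfloor N/(2kd)\rfloor$ and $q:=k(d-1)$. We use only inputs whose coordinates have the form $\sum_{j=1}^{d-1}c_jM^{-j}+\frac12M^{1-d}$, with digits $c_j\in\{0,\dots,M-1\}$. First allow threshold and identity neurons. For each coordinate, layer $j<d$ copies the current remainder $w\in(0,1)$, which is initially the coordinate itself, and computes the bits $b_l:=\mathbf 1[w\ge l/M]$ for $0<l<M$. It also copies the earlier bits. The next remainder is $Mw-\sum_lb_l$, an affine function of the layer. For each digit, the last layer returns $\mathbf 1[b_l-b_{l+1}\ge\frac12]$ for $0\le l<M$, with $b_0:=1$ and $b_M:=0$. This network has widths at most $N$ and produces all of $Y$. Every threshold is evaluated with margin at least $\frac12M^{1-d}\ge e^{-N}$.

Let $\sigma$ be the sigmoid and $\lambda:=e^{N^3}$. Replace $\mathbf 1[u\ge0]$ by $\sigma(\lambda u)$ and the identity by $4\lambda(\sigma(u/\lambda)-\frac12)$, absorbing the constants into the affine maps. Each layer multiplies the entrywise error by at most $N^2$ and adds at most $1/\lambda$ to it. So the error stays below $e^{N^2}/\lambda$, far below the margin. The weights are at most $e^{CN^3}$, so near them the outputs are $e^{CN^4}$-Lipschitz in $\theta$. Hence the range comes within $\frac1{10}$ of every point of $Y$ for all weights in a cube of side $e^{-CN^4}$. Its volume is at least $e^{-CN^7}>e^{-t}$, and \eqref{eq:packing} applies.

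(ii) Let $s_1,s_2,\dots$ list all finite words over $\{-1,0,1\}$, one after another in order of length. Put $s_0:=0$ and $s_{-l}:=s_l$, and define
\[
\psi(u):=\frac1{\cosh2u}\sum_{l\in\mathbb Z}s_l\,e^{-2|l|}\cosh(2l)\Big(\frac{\sin\pi(u-l)}{\pi(u-l)}\Big)^2,\qquad \phi_*:=\sigma+c_*\psi .
\]
The sum is entire, with modulus at most $Ce^{2\pi|\operatorname{Im}u|}$. So $|\psi'(u)|\le Ce^{-2|u|}$ on $\R$, and $\phi_*'\ge\sigma'/2$ for a small constant $c_*>0$. Also $\psi(u)=o(e^{-|\operatorname{Re}u|})$ in thin sectors around the real axis. Thus $\phi_*$ has the same tails as the sigmoid, and is tame by Lemma~\ref{lem:examples}.

The function $\psi$ is even, and $\psi(l)=s_le^{-2|l|}$ at the integers. As $\sigma(u)+\sigma(-u)=1$, the network
\[
G(z)_i:=\frac{e^{2i}}{2c_*}\big(\phi_*(z+i)+\phi_*(-z-i)-1\big),\qquad 1\le i\le n,
\]
has $G(z)=e^{-2z}(s_{z+1},\dots,s_{z+n})$ for integers $z\ge0$. Every word of length $n$, including the zero word, occurs for some $z\le n3^{n+1}$. These inputs and the weights are at most $e^{3n}$. So the chords contain a positive multiple of every difference of points of $\{0,1\}^n$, and \eqref{eq:packing} gives $m\ge cn$.

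Finally, on the same inputs, the network $\sigma(e^{4^n}G(z))$ comes within $\frac1{20}$ of every point of $\{0,1\}^n$. It stays within $\frac1{10}$ on a cube of weights of side $e^{-C4^n}$. For $t=5^n$ and large $n$, this cube lies in $\Theta_t$ and has volume at least $e^{-Cn^24^n}>e^{-t}$. Again \eqref{eq:packing} gives $m\ge cn$, which is of order $\log t$.
\end{proof}

\section*{Conclusion}

Outside an exponentially small set of weights, smooth hidden activations allow exact and stable recovery at the rate known for ReLU networks. Proposition~\ref{prop:lower} shows that exceptional weights exist for some tame activations; we do not decide whether they exist for the sigmoid or the GELU. It also remains open whether the latent cube, whose side enters through a double logarithm, can be replaced by all of $\R^k$, and whether Theorem~\ref{thm:main}(i) has an analogue for generic convolutional filters.

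\begin{thebibliography}{99}
\bibitem{baraniuk} R.~G. Baraniuk and M.~B. Wakin. Random projections of smooth manifolds. \emph{Found. Comput. Math.} 9 (2009), 51--77.
\bibitem{bartlett} P.~L. Bartlett, V.~Maiorov and R.~Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Comput.} 10 (1998), 2159--2173.
\bibitem{bora} A.~Bora, A.~Jalal, E.~Price and A.~G. Dimakis. Compressed sensing using generative models. \emph{ICML}, 2017. arXiv:1703.03208.
\bibitem{gajjar} A.~Gajjar and C.~Musco. Subspace embeddings under nonlinear transformations. arXiv:2010.02264, 2020.
\bibitem{kamath} A.~Kamath, S.~Karmalkar and E.~Price. Lower bounds for compressed sensing with generative models. arXiv:1912.02938, 2019.
\bibitem{karpinski} M.~Karpinski and A.~Macintyre. Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks. \emph{J. Comput. System Sci.} 54 (1997), 169--176.
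\bibitem{lezeau} P.~Lezeau and M.~Lotz. Tubular neighbourhoods of Pfaffian sets and applications to neural networks. arXiv:2607.08370, 2026.
\bibitem{liu} Z.~Liu and J.~Scarlett. Information-theoretic lower bounds for compressive sensing with generative models. arXiv:1908.10744, 2019.
\bibitem{newman} D.~J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11 (1964), 11--14.
\bibitem{pollack} R.~Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris} 316 (1993), 573--577.
\bibitem{sauer} T.~Sauer, J.~A. Yorke and M.~Casdagli. Embedology. \emph{J. Stat. Phys.} 65 (1991), 579--616.
\bibitem{scott} M.~S. Scott, Y.~Plan and \"O.~Y{\i}lmaz. Exact signal recovery from generative priors with sigmoid output activation. arXiv:2611.05626, 2026.
\bibitem{sontag} E.~D. Sontag. Feedforward nets for interpolation and classification. \emph{J. Comput. System Sci.} 45 (1992), 20--48.
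\bibitem{spielman} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51 (2004), 385--463.
\bibitem{telgarsky} M.~Telgarsky. Neural networks and rational functions. \emph{ICML}, 2017.
\bibitem{vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{warren} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.
\bibitem{zhang} Y.~Zhang and J.~Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116, 2023.
\end{thebibliography}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:examples}
The activations of Theorem~\ref{thm:simple}, and the activation $\phi_*$ of Section~\ref{sec:lower}, are tame.
\end{lemma}

\begin{proof}
Increasing $a$ weakens every condition, and absorbs constant factors since $\omega\ge2$. We take $Z=\{\zeta\}$, with $\zeta=0$ for the monotone activations. For SiLU and GELU, $\zeta$ is the unique zero of $\phi'$, which is simple. Indeed, the derivative of the SiLU $u\sigma(u)$ is a positive multiple of $1+u+e^u$. For the GELU $u\Phi(u)$, with $\Phi$ the normal distribution function, $\phi''=(2-u^2)\Phi'$. So $\phi'$ first decreases from $0$, then increases on $(-\sqrt2,\sqrt2)$, and then decreases to $1$.

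\emph{Conditions (T1) and (T2).} All the activations are Lipschitz. Consider a branch on which $\phi$ is not constant. There $\phi'$ has no zero, and $\phi$ continues analytically past $\zeta$. Let $y=\pm u$ tend to $+\infty$ along the branch. For large $|y|$ in a sector $|\arg y|<\vartheta<\pi/4$, the function $\phi$ is holomorphic and equals $\kappa+\kappa'\tau(y)(1+o(1))$, with $\kappa'\ne0$ and $\tau$ as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
 & $\sigma$, $\phi_*$ & tanh & arctan & softplus, ELU & SiLU & GELU & identity\\\hline
$u\to-\infty$ & $e^{-y}$ & $e^{-2y}$ & $1/y$ & $e^{-y}$ & $ye^{-y}$ & $e^{-y^2/2}$ & $y$\\
$u\to+\infty$ & $e^{-y}$ & $e^{-2y}$ & $1/y$ & $y$ & $y$ & $y$ & $y$
\end{tabular}
\end{center}
The ReLU is constant on one branch and is the identity on the other. When $\tau(y)=y$, choose $\kappa$ outside the image of the closed branch. In the other cases $\kappa$ is the limit of $\phi$, which is not attained on the closed branch.

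Let $F:=\log|\phi-\kappa|$ on the branch, and $F:=0$ on a constant branch. In the sector, $F=\log|\kappa'|+\log\tau(y)+o(1)$, so $F$ and $\phi$ grow at most polynomially. By Cauchy's estimate, $dF/dy=\tau'/\tau+o(1/y)$ for real $y$, and this has modulus at least $c/y$ for large $y$. On the remaining compact part of the closed branch, $F$ and $\phi$ are analytic, and $F'$ can vanish only at $\zeta$, to finite order. So (T1) and (T2) hold for large $a$.

\emph{Condition (T3).} Let $u<\zeta<v$. For the monotone activations, $\phi(v)-\phi(u)\ge\phi(v)-\phi(0)\ge c\min\{1,v\}$. For SiLU and GELU, $\phi'(v)-\phi'(u)\ge\phi'(v)\ge c\min\{1,v-\zeta\}$. Both bounds are at least $c/\omega(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:examples}, the listed activations are tame with one absolute constant $a$. Take $t:=3N^4$, so that $\log t\le6\log N$ and the perturbed weights lie in $\Theta_t$. If $d\ge N$, the set $\cE_t$ is empty. Otherwise $P\le2N^3$, and the perturbed weights have density at most $e^{NP}\le e^{2N^4}$. They then fall in $\cE_t$ with probability at most $e^{2N^4-t}\le e^{-N}$. Outside this event, Theorem~\ref{thm:main}(i) gives, with probability at least $1-3e^{-cm}$, the $\frac12$-RIP on the differences of $G(\cZ_t)$, and hence on those of its subset $X$. The last paragraph of the proof of Theorem~\ref{thm:main}, with $x_*:=x_0$, gives the error bound.
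\end{proof}

\end{document}
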